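# A short proof that second class particles in product shock measures perform random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs, Farkas, Kovács and Rákos proved that certain product shock measures, with second class particles at the shocks, evolve as interacting random walks. Their theorem covers the asymmetric simple exclusion process and the exponential zero range and bricklayers processes. We give a proof of about a page, for all three models and any number of shocks. Every jump rate is written in terms of functions of a single site, and weighting that site's law by the rate moves its parameter by exactly one shock. The same argument gives short proofs of three related theorems.

## 1. Introduction

### Previous results

Derrida, Lebowitz and Speer [8] found product shock measures that are stationary as seen from a second class particle in the asymmetric simple exclusion process (ASEP). Balázs [1] found such measures for the exponential bricklayers process (BLP). Belitsky and Schütz [6] and Balázs [2] showed, for ASEP and BLP respectively, that shock measures without second class particles evolve as random walks. Related results are in [9, 11, 12].

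Balázs, Farkas, Kovács and Rákos [5] united these two kinds of result. They proved the random walk property with second class particles at the shocks, for ASEP, BLP and a generalized zero range process (GZRP). Their Theorem 3.1 treats one shock and their Theorem 3.3 treats finitely many (arXiv numbering). The proof computes the adjoint of the coupled generator for general rates and then verifies the required cancellations model by model.

Belitsky and Schütz [7] later obtained the ASEP case, and a multi-species extension, from a self-duality built on the quantum algebra $U_q[\mathfrak{gl}(n+1)]$. Balázs [3] notes that no such structure is known for BLP. The extensions to other zero range processes [4] and to semi-open boundaries [3] both build on the computation in [5]. To my knowledge, that computation remains the simplest proof of the full theorem.

### What is new

The contribution of this note is a simpler proof of Theorems 3.1 and 3.3 of [5], given in Section 3. It uses no result from the papers above and rests on three observations.

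1. **Centre the test function.** All multiples of the initial measure then drop out, so the diagonal coefficient never has to be computed.
2. **In ASEP, let equal neighbours swap too.** This does not change the process, but each swap rate can now be read from one site. Away from the shocks only exchangeability is needed. At a shock, the rate multiplies the odds of one Bernoulli variable by $p/q$ or $q/p$, which is exactly the shock condition.
3. **In GZRP and BLP, trade each rate for a translation.** A rate translates a discrete Gaussian variable by one unit. Composed with a jump of a second class particle, this translation maps a shock measure onto the neighbouring shock measure.

Section 4 compares the two proofs. Section 5 applies the argument to the remaining theorem of [5] and to the random walk identities of [4] and [3].

## 2. The theorem

We consider pairs $\omega\le\zeta$ of configurations on $\mathbb Z$ under the basic coupling. Site $i$ carries $\zeta_i-\omega_i$ second class particles. The generator is $L=\sum_i L_i$, where $L_i$ acts on the bond $(i,i+1)$. We write $\delta_i$ for the unit vector at site $i$. Terms with rate zero are omitted throughout.

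For each model we define a shock measure $\nu$, the shock measures $\nu_i^+$ and $\nu_i^-$ reached when a second class particle crosses $(i,i+1)$ to the right or to the left, and the corresponding rates $P_i$ and $Q_i$.

### ASEP

Let $p>q\ge0$ with $p+q=1$. Encode $(\omega_i,\zeta_i)=(0,0),(0,1),(1,1)$ as $\eta_i=0,*,1$, ordered by $0<*<1$. Let $T_i$ swap the contents of sites $i$ and $i+1$. The basic coupling applies $T_i$ at rate $p$ if $\eta_i>\eta_{i+1}$, and at rate $q$ if $\eta_i<\eta_{i+1}$.

Take $m_i\in\{0,1\}$ and $\rho_i\in[0,1]$ such that

$$
\rho_i=\rho_{i-1}\quad\text{if }m_i=0,\qquad
q\rho_i(1-\rho_{i-1})=p\rho_{i-1}(1-\rho_i)\quad\text{if }m_i=1. \tag{1}
$$

Under $\nu$ the sites are independent, with $\eta_i=*$ if $m_i=1$ and $\eta_i\sim\mathrm{Ber}(\rho_i)$ if $m_i=0$. Put

$$
P_i=m_i(1-m_{i+1})\,[p(1-\rho_{i+1})+q\rho_{i+1}],\qquad
Q_i=(1-m_i)m_{i+1}\,[q(1-\rho_i)+p\rho_i].
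$$

To obtain $\nu_i^\pm$, swap $m_i$ with $m_{i+1}$ and replace $\rho_i$ by $\rho_{i\mp1}$.

### GZRP and BLP

Here the occupation numbers range over $\mathbb Z$. Fix $\beta>0$ and let $f(y)=e^{\beta(y-1/2)}$. Write $\omega'=\omega-\delta_i+\delta_{i+1}$, define $\zeta'$ likewise, and set

$$
\begin{aligned}
A_i\varphi&=f(\omega_i)\,\varphi(\omega',\zeta')+[f(\zeta_i)-f(\omega_i)]\,\varphi(\omega,\zeta')-f(\zeta_i)\,\varphi(\omega,\zeta),\\
B_i\varphi&=f(-\zeta_{i+1})\,\varphi(\omega',\zeta')+[f(-\omega_{i+1})-f(-\zeta_{i+1})]\,\varphi(\omega',\zeta)-f(-\omega_{i+1})\,\varphi(\omega,\zeta).
\end{aligned}\tag{2}
$$

The basic coupling has $L_i=A_i$ for GZRP and $L_i=A_i+B_i$ for BLP.

Let $\mu^\sigma$ be the probability law on $\mathbb Z$ with $\mu^\sigma(y)\propto e^{-\beta(y-\sigma/\beta)^2/2}$. Take integers $m_i\ge0$ and reals $\sigma_i$ such that

$$
\sigma_{i-1}-\sigma_i=\beta m_i. \tag{3}
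$$

Under $\nu$ the variables $\omega_i\sim\mu^{\sigma_i}$ are independent and $\zeta=\omega+m$. Put

$$
P_i=e^{\sigma_{i-1}}-e^{\sigma_i},\qquad
Q_i=\begin{cases}0&\text{for GZRP},\\ e^{-\sigma_{i+1}}-e^{-\sigma_i}&\text{for BLP}.\end{cases}
$$

To obtain $\nu_i^\pm$, replace $m$ by $m\pm(\delta_{i+1}-\delta_i)$ and $\sigma_i$ by $\sigma_i\pm\beta$.

### Statement

A *test function* is a function $\varphi$ of finitely many sites. For GZRP and BLP we also require each term of $L_i\varphi$ in (2) to be $\nu$-integrable. This holds whenever $\varphi$ is bounded or grows at most exponentially.

**Theorem.** *For ASEP, GZRP and BLP, every shock measure $\nu$ and every test function $\varphi$ satisfy*

$$
\nu(L\varphi)=\sum_{i\in\mathbb Z}\Big(P_i\,[\nu_i^+(\varphi)-\nu(\varphi)]+Q_i\,[\nu_i^-(\varphi)-\nu(\varphi)]\Big). \tag{4}
$$

Only finitely many terms are nonzero, since $\nu_i^\pm$ differs from $\nu$ only at sites $i$ and $i+1$.

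The left side of (4) is $\frac{d}{dt}\nu S(t)\big|_{t=0}$ "in the sense of test functions", as in [5], where $S(t)$ is the semigroup. For ASEP this identification holds because local functions lie in the domain of the generator [10, Chapter I]. For GZRP and BLP, the existence of the semigroup and its usual relation to $L$ are standing assumptions of [5, Section 2], and we follow the same convention. The identity (4) itself needs no such assumption.

Thus (4) is Theorem 3.3 of [5]. The assumption $\sum_i m_i<\infty$ made there is not needed.

Theorem 3.1 of [5] is the case $m=\delta_j$. Write $\nu_j$ for that measure, and let its parameters on the left and right be $\rho,\lambda$ for ASEP, and $\theta,\sigma$ with $\theta-\sigma=\beta$ otherwise. Then (4) reads

$$
\frac{d}{dt}\nu_jS(t)\Big|_{t=0}=P\,[\nu_{j+1}-\nu_j]+Q\,[\nu_{j-1}-\nu_j]
$$

with the following rates.

| Model | $P$ | $Q$ |
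|---|---|---|
| ASEP | $p(1-\lambda)+q\lambda$ | $q(1-\rho)+p\rho$ |
| GZRP | $e^\theta-e^\sigma$ | $0$ |
| BLP | $e^\theta-e^\sigma$ | $e^{-\sigma}-e^{-\theta}$ |

The other expressions for the ASEP rates listed in [5] are the coordinates of (6) and (7) below.

## 3. Proof

Write $\mathbf E$ for expectation under $\nu$. Neither side of (4) changes when a constant is added to $\varphi$, so we may assume

$$
\mathbf E\varphi=0.
$$

It then suffices to find numbers $G_j$, all but finitely many of them zero, such that

$$
\mathbf E\,L_i\varphi=P_i\,\nu_i^+(\varphi)+Q_i\,\nu_i^-(\varphi)+G_{i+1}-G_i. \tag{5}
$$

Summing (5) over $i$ gives (4).

### ASEP

Let $w(1)=p$, $w(0)=q$, $w(*)=0$, and put

$$
G_j=\mathbf E[w(\eta_j)\varphi].
$$

Since $\mathbf E\varphi=0$, we have $G_j=0$ if $\varphi$ does not depend on site $j$, and also if $m_j=1$.

**Case $m_i=m_{i+1}$.** Swapping equal letters does nothing, so we may take the swap rate to be $w(\eta_i)$. The variables $\eta_i$ and $\eta_{i+1}$ have the same law, so $T_i$ preserves $\nu$. Hence

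$$
\mathbf E\,L_i\varphi=\mathbf E[w(\eta_i)\varphi(T_i\eta)]-\mathbf E[w(\eta_i)\varphi(\eta)]=G_{i+1}-G_i.
$$

**Case $(m_i,m_{i+1})=(0,1)$.** The swap rate is again $w(\eta_i)$. Weighting the law of $\eta_i$ by this rate gives the values $0$ and $1$ the masses

$$
\big(q(1-\rho_i),\ p\rho_i\big)=Q_i\,(1-\rho_{i+1},\ \rho_{i+1}). \tag{6}
$$

Indeed, (1) says that the two vectors are proportional, and $Q_i$ is the total mass. The swap then puts $*$ at site $i$ and a $\mathrm{Ber}(\rho_{i+1})$ variable at site $i+1$, which is the law $\nu_i^-$. So $\mathbf E\,L_i\varphi=Q_i\nu_i^-(\varphi)-G_i$, while $G_{i+1}=0$.

**Case $(m_i,m_{i+1})=(1,0)$.** The swap rate is $1-w(\eta_{i+1})$. Here $\rho_{i+1}=\rho_i$, so by (1) the weighted law of $\eta_{i+1}$ is

$$
\big(p(1-\rho_{i+1}),\ q\rho_{i+1}\big)=P_i\,(1-\rho_{i-1},\ \rho_{i-1}). \tag{7}
$$

The swap now produces $\nu_i^+$. So

$$
\mathbf E\,L_i\varphi=P_i\nu_i^+(\varphi)-\mathbf E[(1-w(\eta_{i+1}))\varphi]=P_i\nu_i^+(\varphi)+G_{i+1},
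$$

while $G_i=0$. This proves (5) for ASEP.

### GZRP and BLP

Directly from the definitions, $f(\pm y)\mu^\sigma(y)=e^{\pm\sigma}\mu^\sigma(y\mp1)$. Also $f(\pm\zeta_j)=e^{\pm\beta m_j}f(\pm\omega_j)$ under $\nu$. Together with (3), these give

$$
\begin{aligned}
\mathbf E[f(\pm\omega_j)\,\psi(\omega,\zeta)]&=e^{\pm\sigma_j}\;\mathbf E\,\psi(\omega\pm\delta_j,\zeta\pm\delta_j),\\
\mathbf E[f(\pm\zeta_j)\,\psi(\omega,\zeta)]&=e^{\pm\sigma_{j-1}}\,\mathbf E\,\psi(\omega\pm\delta_j,\zeta\pm\delta_j)
\end{aligned}\tag{8}
$$

whenever the left side converges absolutely. Put

$$
U_j=e^{\sigma_{j-1}}\,\mathbf E\,\varphi(\omega+\delta_j,\zeta+\delta_j),\qquad
V_j=e^{-\sigma_j}\,\mathbf E\,\varphi(\omega-\delta_j,\zeta-\delta_j).
$$

Both vanish if $\varphi$ does not depend on site $j$. Applying (8) to (2), term by term, gives

$$
\begin{aligned}
\mathbf E\,A_i\varphi&=U_{i+1}+(e^{\sigma_{i-1}}-e^{\sigma_i})\,\mathbf E\,\varphi(\omega+\delta_i,\zeta+\delta_{i+1})-U_i,\\
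\mathbf E\,B_i\varphi&=V_i+(e^{-\sigma_{i+1}}-e^{-\sigma_i})\,\mathbf E\,\varphi(\omega-\delta_i,\zeta-\delta_{i+1})-V_{i+1}.
\end{aligned}
$$

The pair $(\omega\pm\delta_i,\zeta\pm\delta_{i+1})$ has law $\nu_i^\pm$, because its two configurations differ by $m\pm(\delta_{i+1}-\delta_i)$ and $\omega_i\pm1$ has law $\mu^{\sigma_i\pm\beta}$. So (5) holds with $G_j=U_j$ for GZRP and $G_j=U_j-V_j$ for BLP. $\qquad\blacksquare$

## 4. Comparison with the original proof

The proof of the multiple shock theorem in [5, Section 4.2] has three main steps.

1. It changes variables between mutually singular measures. This produces five coefficient functions per bond, each involving ratios of one-site weights. For GZRP and BLP, evaluating them uses an identity for the partition function.
2. For ASEP, it expands the diagonal coefficient into ten indicator terms and identifies their sum by checking nine configurations.
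3. It verifies that the diagonal terms add up to $-\sum_i(P_i+Q_i)$. For ASEP this uses a decomposition of the second class particles into maximal blocks. For GZRP and BLP it uses a second telescoping sum.

In Section 3, the first step is replaced by (6)–(8), which exhibit the new shock measure directly, with no ratios or partition functions. The second step disappears because the swap rates depend on one site. The third disappears because $\mathbf E\varphi=0$. Unlike [7], the proof uses no reversible measure, duality function or algebraic symmetry.

Several ingredients are standard or already known. Cancelling a discrete gradient is the usual way to treat product measures and is also used in [5]. For ASEP, the gradient in (5) corresponds to the one added to the bond generator in [12]. The one-site identity behind (8) and the shift property of $\mu^\sigma$ appear in [2, 3, 5]. Adding null transitions is familiar from graphical constructions. Balázs [2] observed that the shock rates of BLP equal the mean jump rates of second class particles. In our proof this is automatic, since $P_i$ and $Q_i$ are the total masses of laws weighted by those jump rates.

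## 5. Three related theorems

This section is not needed for the main proof. In each part, $\varphi$ is a bounded local function with $\mathbf E\varphi=0$.

### 5.1. Branching coalescing random walk

This process lives on $\{0,1\}^{\mathbb Z}$. Each bond makes the following transitions, with positive rates:

$$
10\xrightarrow{p}01,\quad 01\xrightarrow{q}10,\quad
10\xrightarrow{b_r}11,\quad 01\xrightarrow{b_l}11,\quad
11\xrightarrow{c_r}01,\quad 11\xrightarrow{c_l}10.
$$

Let $b=b_l+b_r$, $c=c_l+c_r$ and $\rho=b/(b+c)$. Let $\mu_j$ be the product measure with density $\rho$ to the left of $j$, a particle at $j$, and no particles to the right of $j$.

**Proposition 1** ([5, Theorem 5.1]). *If $p=b_rc/b$, then*

$$
\mu_j(L\varphi)=P\,[\mu_{j+1}(\varphi)-\mu_j(\varphi)]+Q\,[\mu_{j-1}(\varphi)-\mu_j(\varphi)],
$$

*where $P=p/(1-\rho)$ and $Q=q(1-\rho)+c_l\rho$.*

*Proof.* Take expectations under $\mu_j$. The hypothesis says $(p,b_r)=P(1-\rho,\rho)$. Since $b(1-\rho)=c\rho$, we also have $b_l(1-\rho)-c\rho=-P\rho(1-\rho)$. Put $\kappa=P-Q/(1-\rho)$ and $G_k=\kappa\,\mathbf E[\omega_k\varphi]$, so that $G_k=0$ for $k\ge j$.

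The generator of bond $(i,i+1)$ changes the probabilities of its states at the following net rates. Each row sums to zero.

| Bond | $10$ | $01$ | $11$ |
|---|---|---|---|
| $i=j$ | $-P$ | $P(1-\rho)$ | $P\rho$ |
| $i=j-1$ | $Q$ | $P\rho(1-\rho)-Q$ | $-P\rho(1-\rho)$ |
| $i<j-1$ | $-\kappa\rho(1-\rho)$ | $\kappa\rho(1-\rho)$ | $0$ |

By linearity, the last row is $\rho(1-\rho)$ times the first plus $\rho$ times the second.

The first row gives $\mathbf E L_j\varphi=P\mu_{j+1}(\varphi)$. In the second row, the entries at $01$ and $11$ have density $\text{const}-\kappa\omega_{j-1}$ with respect to $\mu_j$, so $\mathbf E L_{j-1}\varphi=Q\mu_{j-1}(\varphi)-G_{j-1}$. The last row has density $\kappa(\omega_{i+1}-\omega_i)$ and gives $G_{i+1}-G_i$. Bonds with $i>j$ contribute nothing. Now sum over $i$. $\blacksquare$

### 5.2. The $q$-zero range process and its relatives

Let $f(y)=ue^{\beta y}+v$ with $u\beta>0$. The occupation numbers range either over $\mathbb Z$, with $f>0$, or over $\{0,1,\dots\}$, with $f(0)=0$. Let $\mu^\sigma$ be the probability law with $f(y)\mu^\sigma(y)=e^\sigma\mu^\sigma(y-1)$, and assume it exists for each $\sigma=\sigma_i$. Keep condition (3) and the definitions of $L_i=A_i$, $\nu$ and $\nu_i^+$.

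**Proposition 2** (the multiple shock theorem of [4]). *Identity (4) holds with $P_i=(e^{\beta m_i}-1)(e^{\sigma_i}-v)$ and $Q_i=0$.*

*Proof.* Put $G_j=\mathbf E[f(\zeta_j)\varphi]$, so the last term of $A_i\varphi$ has mean $-G_i$.

The first line of (8) still holds with the plus sign. Using it at $i$ and then at $i+1$, the first term of $A_i\varphi$ has mean $\mathbf E[e^{\beta m_{i+1}}f(\omega_{i+1})\varphi]$. This equals $G_{i+1}$, because $e^{\beta m_{i+1}}f(\omega_{i+1})-f(\zeta_{i+1})$ is constant.

The middle rate is $(e^{\beta m_i}-1)(f(\omega_i)-v)$. It has mean $P_i$ and is a multiple of $e^{\beta\omega_i}$, so weighting by it turns $\mu^{\sigma_i}$ into $P_i\mu^{\sigma_i+\beta}$. The middle term therefore has mean $P_i\nu_i^+(\varphi)$, and (5) holds. $\blacksquare$

### 5.3. Semi-open boundaries

Restrict ASEP or BLP, and the shock measure, to the sites $1,\dots,K$. Summing (5) over $1\le i<K$ leaves the remainder $G_K-G_1$. So (4), summed over $1\le i<K$, holds for any boundary dynamics that contributes $G_1$ on the left and $-G_K$ on the right.

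**ASEP.** At site $1$, let $0\to1$ at rate $p\rho_1$ and $1\to0$ at rate $q(1-\rho_1)$. This contributes $(p-q)\operatorname{Cov}(\omega_1,\varphi)=G_1$. The same rule at site $K$, with density $\rho_K$ and with $p$ and $q$ interchanged, contributes $-G_K$.

**BLP.** Add a particle to both configurations at site $1$ at rate $e^{\sigma_0}+f(-\omega_1)$. Remove one from both at site $K$ at rate $f(\zeta_K)+e^{-\sigma_K}$. By (8), the contributions are $U_1-V_1=G_1$ and $V_K-U_K=-G_K$.

Adding one-site rates that satisfy detailed balance for the boundary marginals contributes zero. This gives the boundary rates and the finite-volume random walk identity of [3, Theorem 2.1].
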